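\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\tpair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\DeclareMathOperator{\supp}{supp}

\title[Variational methods for Coulomb friction]{Variational methods for dynamic self-contact with Coulomb friction at large strains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study viscoelastic bodies in two or three dimensions that undergo large deformations and collide with themselves, with each other and with a rigid obstacle. Non-interpenetration and Coulomb's law of friction are both imposed exactly. For a non-convex stored energy and a frame-indifferent viscosity of higher order, we construct global weak solutions for every friction coefficient. They satisfy the energy equality. The construction extends the two-time-scale variational scheme of Bene\v{s}ov\'a, Kampschulte and Schwarzacher by delaying the contact pressure together with the inertia.
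\end{abstract}

\maketitle

\section{Introduction}

\emph{Contact with dry friction} is one of the classical subjects of solid mechanics (see the monographs \cite{DL,EJK}). In many of its applications, such as tyres, seals, knots or the folding of soft tissue, the deformations are large and a body may rub against itself. Two laws govern the interface. Matter does not interpenetrate, and the tangential force opposes the slip and is limited by a multiple of the contact pressure. The second is \emph{Coulomb's law}. The main result of this paper is the global existence of weak solutions for a class of solids with inertia and large deformations that obey both laws exactly, with no restriction on the size of the friction coefficient.

The difficulty has two sources. At large strains neither the stored energy nor the set of injective deformations is convex, which calls for minimization methods. Coulomb's law, however, is not variational. Its dissipation depends on the contact pressure, which is a Lagrange multiplier and in general only a measure. One then has to pass to the limit in the product of this measure with a discontinuous function of the velocity.

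The existence results for friction that we know of concern small strains. The static and quasistatic problems were solved for small friction coefficients in \cite{NJH,And}. Ballard and Iurlano \cite{BI} reached arbitrary coefficients for the time-incremental problem in planar isotropic elasticity. The published dynamic results modify one of the two laws. They allow penetration \cite{MO}, prescribe the friction bound \cite{Jar}, impose the constraint on velocities instead of positions \cite{EJK}, or mollify the pressure in the friction law \cite{Coc,KS}.

At large strains, \emph{frictionless} self-contact was treated in \cite{CN,PH} for statics, in \cite{KR} for quasistatics, and by \v{C}e\v{s}\'ik, Gravina and Kampschulte \cite{CGK} for dynamics. The last paper proves existence with an energy inequality and names friction as a problem for future work. We solve this problem for solids with a multipolar viscosity. This viscosity is of higher order than the one in \cite{CGK}, and our proof needs it (see Remark \ref{rem:multipolar}).

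Our starting point is the method of Bene\v{s}ov\'a, Kampschulte and Schwarzacher \cite{BKS,BKS2}, on which \cite{CGK} also rests. They replace the acceleration by a difference quotient with a delay $h$. On each interval of length $h$ the delayed velocity is a given datum, and what remains is a gradient flow. We observe that the same delay can carry the contact pressure, which turns Coulomb's law into a convex dissipation potential on each interval. The main new step is a compactness theorem for the pressure, Proposition \ref{prop:compact}, which allows us to remove the delay.

Section \ref{sec:mod} contains the model and the main theorem. Section \ref{sec:strategy} explains the strategy, and Section \ref{sec:proof} gives the proof.

\section{Modeling and main results}\label{sec:mod}

Let $d\in\{2,3\}$. The reference configuration $Q\subset\R^d$ is a bounded open set with $C^1$ boundary. It may have several components, which then represent several bodies. These move in an arbitrary open set $\Omega\subset\R^d$, whose complement is a rigid obstacle at rest. We write $H^k=W^{k,2}(Q)$ for scalar and vector functions alike, and $\|\cdot\|$ for the norm of $L^2(Q)$. Recall that $H^2$ is an algebra and that $H^3\subset C^1(\overline Q)$. The admissible deformations are
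\[
\cE:=\Big\{\eta\in H^3:\ \min_{\overline Q}\det\nabla\eta>0,\ \ \eta\text{ is injective on }Q,\ \ \eta(Q)\subset\Omega\Big\}.
\]
For such maps injectivity on $Q$ is equivalent to the Ciarlet--Ne\v{c}as condition \cite{CN}. Boundary points are allowed to touch.

The material has a constant reference density $\rho>0$, a stored energy $E$ and a dissipation potential $R$. For the energy we assume:
\begin{itemize}
\item[(E)] For some $q\in(3,6)$, the functional $E$ is non-negative and continuously differentiable on $\{\eta\in W^{2,q}(Q;\R^d):\min\det\nabla\eta>0\}$.
\end{itemize}
This covers $\int_QW(\nabla\eta)\,dx$ for every non-negative $C^1$ function $W$ on the matrices of positive determinant, without convexity or growth conditions. One may add $\int_Q|\nabla^2\eta|^q\,dx$, as in \cite{BKS,CGK}.

The dissipation is expressed through the velocity gradient $L:=\nabla\partial_t\eta\,(\nabla\eta)^{-1}$:
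\begin{equation}\label{eq:R}
R(\eta,\partial_t\eta):=\frac12\int_Q L:\mathbb D(\nabla\eta)L+\nu|\nabla L|^2+\nu|\nabla^2L|^2\,dx .
\end{equation}
\begin{itemize}
\item[(R)] We have $\nu>0$. The symmetric tensor $\mathbb D(F)$ is locally Lipschitz in $F$, and $L:\mathbb D(F)L\ge c|L+L^T|^2$ for all $F,L$, with a constant $c>0$.
\end{itemize}

\begin{remark}[Multipolar viscosity]\label{rem:multipolar}
A superimposed rotation $O(t)$ changes $L$ into $OLO^T+\dot OO^T$. Hence the last two terms in \eqref{eq:R} are frame-indifferent, and so is the first for choices such as $|L+L^T|^2$. Viscosities of higher order go back to the theory of multipolar fluids \cite{NS}. Their use to control $\nabla\eta$ in solids is known, for instance, from \cite{Rou}. Here they have a further purpose. The contact pressure may live on curves or points, for example at a tip of the obstacle, and a velocity of class $H^1$ has no values there. With \eqref{eq:R} the velocity is continuous in space at almost every time. Its boundary values can still jump in time, as they do in an impact.
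\end{remark}

To describe contact we use the compact space of pairs
\[
Z:=\partial Q\times(\partial Q\cup\{*\}),
\]
where the isolated point $*$ stands for the obstacle. For $z=(x,x')\in Z$ and a function $\phi$ on $\overline Q$ we put
\[
[\phi](z):=\phi(x)-\phi(x'),\qquad \phi(*):=0.
\]
The contact set of $\eta\in\cE$ is
\[
C_\eta:=\{(x,x')\in\partial Q\times\partial Q: x\ne x',\ \eta(x)=\eta(x')\}\cup\{(x,*)\in Z:\eta(x)\notin\Omega\}.
\]
Let $n_\eta(x)$ be the unit vector in the direction of $(\nabla\eta(x))^{-T}n_Q(x)$, where $n_Q$ is the inner normal of $Q$. This is the inner normal of the deformed body. We set $n_\eta(z):=n_\eta(x)$ and $P_\eta:=I-n_\eta\otimes n_\eta$.

The pressure will be a measure on pairs, so that action equals reaction by construction. The friction coefficient may depend on the slip speed:
\begin{itemize}
\item[(F)] The function $\mu:[0,\infty)\to[0,\infty)$ is bounded and uniformly continuous.
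\end{itemize}
In particular, $\mu$ may be any non-negative constant.

\begin{definition}\label{def:weak}
A \emph{weak solution} with initial data $\eta_0,b$ and force $f$ is a triple $(\eta,\pi,\theta)$ with the following properties.
\begin{enumerate}
\item[(i)] We have $\eta\in H^1_{loc}([0,\infty);H^3)$, $\partial_t\eta\in C([0,\infty);L^2)$ and $\eta(t)\in\cE$ for all $t$. Moreover $\eta(0)=\eta_0$ and $\partial_t\eta(0)=b$.
\item[(ii)] $\pi$ is a non-negative measure on $(0,\infty)\times Z$. It is finite on bounded sets and concentrated on $\{(t,z):z\in C_{\eta(t)}\}$.
\item[(iii)] The quotients $\delta^{-1}[\eta(t+\delta)-\eta(t)](z)$ converge in $L^1_{loc}(\pi)$ as $\delta\to0$. Their limit, the \emph{slip velocity} $[\partial_t\eta]$, satisfies $n_\eta\cdot[\partial_t\eta]=0$.
\item[(iv)] $\theta$ is a Borel vector field such that, $\pi$-almost everywhere,
\[
|\theta|\le1,\qquad\theta\cdot n_\eta=0,\qquad\theta\cdot[\partial_t\eta]=|[\partial_t\eta]|.
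\]
\item[(v)] For all $\phi\in C_c^\infty((0,\infty)\times\overline Q;\R^d)$,
\begin{multline*}
\int_0^\infty-\rho\pair{\partial_t\eta}{\partial_t\phi}+\pair{DE(\eta)+D_2R(\eta,\partial_t\eta)-f}{\phi}\,dt\\
=\int\big(n_\eta-\mu(|[\partial_t\eta]|)\,\theta\big)\cdot[\phi]\,d\pi .
\end{multline*}
\end{enumerate}
\end{definition}

In strong form, with pressure $p$ and tangential traction $\sigma_T$, this is the system
\begin{equation}\label{eq:strong}
\left\{\begin{aligned}
&\rho\,\partial_t^2\eta+DE(\eta)+D_2R(\eta,\partial_t\eta)=f+p\,n_\eta+\sigma_T,\qquad\eta(t)\in\cE,\\
&p\ge0,\qquad p=0\ \text{ away from contact},\\
&|\sigma_T|\le\mu p,\qquad\sigma_T=-\mu p\,\frac{[\partial_t\eta]}{|[\partial_t\eta]|}\ \text{ where }[\partial_t\eta]\neq0 .
\end{aligned}\right.
\end{equation}

\begin{theorem}[Existence for frictional self-contact]\label{thm:main}
Assume \textup{(E)}, \textup{(R)} and \textup{(F)}. For all $\eta_0\in\cE$, $b\in L^2(Q;\R^d)$ and $f\in L^2_{loc}([0,\infty);L^2)$, the system \eqref{eq:strong} has a weak solution in the sense of Definition \ref{def:weak}. For every $t>0$ this solution satisfies $\pi(\{t\}\times Z)=0$ and the energy equality
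\begin{multline}\label{eq:energy}
E(\eta(t))+\frac\rho2\|\partial_t\eta(t)\|^2+\int_0^t2R(\eta,\partial_t\eta)\,dt'+\int_{(0,t)\times Z}\mu(|[\partial_t\eta]|)\,|[\partial_t\eta]|\,d\pi\\
=E(\eta_0)+\frac\rho2\|b\|^2+\int_0^t\pair{f}{\partial_t\eta}\,dt' .
\end{multline}
\end{theorem}

The initial state may already be in contact. No impact law is prescribed, and by \eqref{eq:energy} collisions lose energy only through viscosity and friction.

\subsection*{Limitations and generalizations}
\begin{enumerate}
\item \textbf{Order of the viscosity:} The case $\nu=0$, which contains the dissipation used in \cite{BKS,CGK}, is not covered.
\item \textbf{Structure of the viscosity:} The leading part of \eqref{eq:R} acts in the same way on each Cartesian component of the velocity. This is why no smallness of $\mu$ is needed. The first-order part may be anisotropic.
\item \textbf{Boundary conditions:} The bodies are free. A clamped part that takes part in contact would need a separate estimate of the pressure.
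\item \textbf{Uniqueness:} We make no claim about uniqueness.
\end{enumerate}

\section{Variational strategy -- Overview of the proof of Theorem \ref{thm:main}}\label{sec:strategy}

This section is informal. Consider a unit point mass in the half-space $\{x_d\ge0\}$, with a non-convex potential $E$ and velocity $v=(v',v_d)$. Its equation of motion is
\[
\partial_tv+\nabla E(x)+\mu p\,\partial|v'|\ni p\,e_d,\qquad p\ge0,\qquad p\,x_d=0 .
\]
Two terms keep this from being a gradient flow: the acceleration, and the factor $p$ in the friction force. The idea of \cite{BKS,BKS2} is to replace the first by $(v(t)-v(t-h))/h$. We delay both, and we average the delay. Put
\begin{equation}\label{eq:delay}
\bar\phi(t):=\fint_h^{3h}\phi(t-r)\,dr,\qquad D_h\phi:=\frac{\phi-\bar\phi}{2h},
\end{equation}
and consider
\[
D_hv+\nabla E(x)+\mu\bar p\,\partial|v'|\ni p\,e_d .
\]
On an interval of length $h$, both $\bar v$ and $\bar p$ are known from the past. The equation is then the constrained gradient flow of $E$ for the convex potential $\frac1{4h}|v-\bar v|^2+\mu\bar p|v'|$. It is solved by minimizing movements \cite{DG} with a second time step $\tau\to0$, and its multiplier is handed to the following intervals.

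\begin{remark}[The averaged delay]
The quotient $(v(t)-v(t-h))/h$ does not see oscillations of period $h$, so it gives compactness only for time averages of $v$. The friction law involves $v$ itself. The symbol of $D_h$ vanishes only at frequency zero, which removes this problem.
\end{remark}

For the solid, the danger in the limit $h\to0$ is concentration in time. The pressure might act during many short intervals in which the surfaces stick, while they slide for the rest of the time. The limit would then slide under a force below Coulomb's bound.

We exclude this in three steps. First, the pressure does no work, either before or after the limit. Second, the normal component of the velocity solves a scalar equation up to compact terms, and friction does not enter this equation. Together these facts give strong convergence of the normal velocity, and hence of the pressure in the dual of a parabolic energy space. Third, the friction force is dominated by the pressure, and a majorant lemma transfers the compactness to it.

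\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first solve the time-delayed problem and then let $h\to0$. For $M\ge1$ let
\[
\cE_M:=\{\eta\in\cE:\|\eta\|_{H^3}\le M,\ \det\nabla\eta\ge1/M\}.
\]
Write $D_2R(\eta,v)=G(\eta)v$. The $i$-th row of $\nabla v(\nabla\eta)^{-1}$ involves only $v_i$. Therefore $G(\eta)=G_0(\eta)+A(\eta)$, where $G_0(\eta):H^1\to(H^1)^*$ is non-negative and $A(\eta)$ acts on each component as the scalar operator
\begin{equation}\label{eq:A}
A(\eta)=\nu\,T_\eta^*T_\eta,\qquad T_\eta\psi:=(\nabla,\nabla^2)\big(\nabla\psi\,(\nabla\eta)^{-1}\big).
\end{equation}

On $\cE_M$ the map $\eta\mapsto(\nabla\eta)^{-1}\in H^2$ is bounded, and it is Lipschitz with respect to the $H^3$ norm. The same then holds for $G$ and $A$ as maps into the symmetric operators $H^3\to(H^3)^*$. Moreover
\begin{equation}\label{eq:coercive}
c_M\|\psi\|_{H^3}^2\le\pair{A(\eta)\psi}{\psi}+\|\psi\|^2\qquad\text{for }\eta\in\cE_M .
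\end{equation}
Indeed, $\|\nabla\psi\|_{H^2}\le C\|\nabla\psi(\nabla\eta)^{-1}\|_{H^2}\le C\|T_\eta\psi\|+C\|\nabla\psi\|$, and the last term is handled by interpolation.

\subsection{Existence for the time-delayed problem}

Let $\cM^+(Z)$ be the set of finite non-negative measures on $Z$. Given $\eta\in\cE$, a velocity $v\in H^3$ and a friction bound $\kappa\in\cM^+(Z)$, put
\[
j_{\eta,\kappa}(\phi):=\int_Z|P_\eta[\phi]|\,d\kappa .
\]
We call $(\pi,\beta)\in\cM^+(Z)\times(H^3)^*$ a \emph{reaction} for $(\eta,v,\kappa)$ if
\begin{equation}\label{eq:reaction}
\supp\pi\subset C_\eta,\qquad|\pair\beta\phi|\le j_{\eta,\kappa}(\phi)\ \text{ for all }\phi\in H^3,\qquad\pair\beta v=j_{\eta,\kappa}(v).
\end{equation}
The last two conditions say that $\beta\in\partial j_{\eta,\kappa}(v)$. The associated contact force $\sigma$ is given by
\[
\pair\sigma\phi:=\int_Zn_\eta\cdot[\phi]\,d\pi-\pair\beta\phi .
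\]

\begin{proposition}[Short-time solutions with given friction bound]\label{prop:window}
Let $h>0$, $\eta_*\in\cE_M$ and $\|\ell\|_{L^2(0,h;L^2)}\le M$. Let $\kappa:[0,h]\to\cM^+(Z)$ be continuous in total variation. Then there are $t_1=t_1(M,h)\in(0,h]$ and
\[
\eta\in H^1(0,t_1;H^3),\qquad\pi\in L^2_{w*}(0,t_1;\cM^+(Z)),\qquad\beta\in L^2(0,t_1;(H^3)^*)
\]
with $\eta(0)=\eta_*$ and $\eta(t)\in\cE$ for all $t$, such that the following holds for almost every $t$. With $v=\partial_t\eta$, the pair $(\pi,\beta)$ is a reaction for $(\eta,v,\kappa)$, and
\begin{equation}\label{eq:window}
\frac\rho{2h}v+DE(\eta)+G(\eta)v=\ell+\sigma .
\end{equation}
\end{proposition}

The proof uses two lemmas. The first collects the geometry of contact. Statements of this kind are found in \cite{CN,PH,CGK}, and we prove the version that we need.

\begin{lemma}[Geometry of contact]\label{lem:geo}\
\begin{enumerate}
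\item[(a)] If $\eta_i\in\cE_M$ and $\eta_i\to\eta$ in $C^1$, then $\eta\in\cE_M$, and every limit of points $z_i\in C_{\eta_i}$ lies in $C_\eta$. In particular $\cE_M$ is compact in $W^{2,q}$ and in $C^1$.
\item[(b)] If $\eta\in\cE$, $(x,x')\in C_\eta$ and $x'\ne*$, then $n_\eta(x')=-n_\eta(x)$.
\item[(c)] If $\eta\in\cE$, $\phi\in H^3$ and $n_\eta\cdot[\phi]>0$ on $C_\eta$, then $\eta+s\phi\in\cE$ for small $s>0$.
\item[(d)] For all $M$ and $\eps>0$ there is $\delta>0$ such that all $\eta,\tilde\eta\in\cE_M$ with $\|\tilde\eta-\eta\|_{C^1}\le\delta$ satisfy
\[
n_\eta\cdot[\tilde\eta-\eta]\ge-\eps\,|[\tilde\eta-\eta]|\qquad\text{on }C_\eta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta_i\to\eta$ in $C^1(\overline Q)$, where $\min\det\nabla\eta>0$. Extend these maps beyond $\overline Q$, keeping the convergence. Let $x\in\overline Q$ and let $U$ be a sufficiently small neighborhood of $x$. By the inverse function theorem, for large $i$ the map $\eta_i$ is a diffeomorphism on $U$, and $\eta_i(U)$ contains a fixed ball $B$ around $\eta(x)$.

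Suppose now that $\eta_i\in\cE$. Call a sequence $y_i\to\eta(x)$ \emph{foreign} if either $y_i\notin\Omega$ for all $i$, or $y_i=\eta_i(x_i')$ with $\overline Q\ni x_i'\to x'\ne x$. Since $\eta_i\in\cE$, for small $U$ and large $i$ such points lie outside the open set $\eta_i(U\cap Q)$. So foreign sequences exist only if $x\in\partial Q$.

In that case let $\eps>0$. If $B$ is small and $i$ is large, then $B\cap\eta_i(U\cap Q)$ is the part of $B$ above the graph of an $\eps$-Lipschitz function, where height is measured along $n_\eta(x)$. Foreign points lie on or below this graph. Hence, whenever $\overline Q\ni x_i\to x$,
\begin{equation}\label{eq:foreign}
n_\eta(x)\cdot(\eta_i(x_i)-y_i)\ge-o(1)\,|\eta_i(x_i)-y_i| .
\end{equation}

(a) Let $x\in Q$. If $\eta(x)\notin\Omega$, then $y_i=\eta(x)$ is foreign. If $\eta(x)=\eta(x')$ with $x'\ne x$, then $y_i=\eta_i(x')$ is foreign. Both are impossible, so $\eta\in\cE_M$. The second claim holds because local injectivity keeps the two points of a contact pair apart.

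(b) If $w\cdot n_\eta(x')>0$, then $y_i=\eta(x)+w/i$ is foreign for the constant sequence $\eta$. By \eqref{eq:foreign} with $x_i=x$ we get $w\cdot n_\eta(x)\le0$. As $w$ was arbitrary, (b) follows.

(c) Otherwise there are $s_i\downarrow0$ and $Q\ni x_i\to x$ such that $\eta+s_i\phi$ maps $x_i$ either out of $\Omega$, or to the same point as some $x_i'\in Q\setminus\{x_i\}$. In the first case put $x_i'=x'=*$. In the second we may assume $x_i'\to x'$, and $x'\ne x$ by local injectivity. In both cases
\[
y_i:=\eta(x_i)+s_i(\phi(x_i)-\phi(x_i'))
\]
is foreign for the constant sequence $\eta$. So $x\in\partial Q$, and by symmetry $x'\in\partial Q$ in the second case. Thus $z=(x,x')\in C_\eta$, and \eqref{eq:foreign} gives $n_\eta\cdot[\phi](z)\le0$, a contradiction.

(d) Otherwise the inequality fails along sequences $\eta_i,\tilde\eta_i\to\eta$ at points $z_i=(x_i,x_i')\in C_{\eta_i}$ that converge to a point of $C_\eta$. Put $y_i=\tilde\eta_i(x_i')$ if $x_i'\neq*$, and $y_i=\eta_i(x_i)$ if $x_i'=*$. This sequence is foreign for $\tilde\eta_i$, and $\tilde\eta_i(x_i)-y_i=[\tilde\eta_i-\eta_i](z_i)$. Since $n_{\eta_i}(x_i)\to n_\eta(x)$, we contradict \eqref{eq:foreign}.
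\end{proof}

Let $\eta\in H^1(0,T;H^3)$ take values in $\cE_M$. Applying (d) with $\tilde\eta=\eta(t\pm\delta)$ at a point of differentiability, we find
\begin{equation}\label{eq:nowork}
n_{\eta(t)}\cdot[\partial_t\eta(t)]=0\quad\text{on }C_{\eta(t)}\quad\text{for almost every }t .
\end{equation}

\begin{lemma}[Strong convergence of deformations]\label{lem:strong}
Let $\eta_i\rightharpoonup\eta$ in $H^1(0,T;H^3)$, with $\eta_i(0)=\eta(0)$. Let $\tilde\eta_i$ take values in $\cE_M$, with $\tilde\eta_i-\eta_i\to0$ in $L^\infty(0,T;H^3)$. If
\begin{equation}\label{eq:stronghyp}
\sup_{t\le T}\Big|\int_0^t\pair{G(\tilde\eta_i)\partial_t\eta_i}{\eta_i-\eta}\,dt'\Big|\to0,
\end{equation}
then $\eta_i\to\eta$ in $C([0,T];H^3)$.
\end{lemma}

\begin{proof}
Put $e_i=\eta_i-\eta$. By the Arzel\`a--Ascoli theorem $e_i\to0$ in $C([0,T];W^{2,q})$, so $\eta$ takes values in $\cE_M$. The Lipschitz continuity of $G$ gives
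\begin{multline*}
\frac12\frac d{dt}\pair{G(\eta)e_i}{e_i}\le\pair{G(\tilde\eta_i)\partial_t\eta_i}{e_i}-\pair{G(\eta)\partial_t\eta}{e_i}\\
+C\big(\|\partial_t\eta_i\|_{H^3}+\|\partial_t\eta\|_{H^3}\big)\big(\|e_i\|_{H^3}^2+o(1)\big).
\end{multline*}
The second term on the right tends to zero in $L^1(0,T)$ by dominated convergence, since $e_i(t)\rightharpoonup0$ in $H^3$. We integrate and conclude by \eqref{eq:coercive} and Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:window}]
\emph{Step 1: Minimization.} Choose $r_0=r_0(M)>0$ such that
\[
\mathcal B:=\{\eta\in\cE:\|\eta-\eta_*\|_{H^3}\le r_0\}\subset\cE_{2M}.
\]
By Lemma \ref{lem:geo}(a), $\mathcal B$ is weakly compact. Let $t_1$ be an integer multiple of $\tau$. Starting from $\eta^0=\eta_*$, let $\eta^k$ minimize
\[
E(\eta)+\tau\Big(R(\eta^{k-1},v)+\frac\rho{4h}\|v\|^2+j^k(v)-\pair{\ell^k}{v}\Big),\qquad v=\frac{\eta-\eta^{k-1}}\tau,
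\]
over $\mathcal B$. Here $j^k=j_{\eta^{k-1},\kappa(k\tau)}$, and $\ell^k$ is the mean of $\ell$ over $((k-1)\tau,k\tau)$. A minimizer exists because $E$ is weakly continuous on $\mathcal B$ and the other terms are convex and continuous.

Put $v^k=(\eta^k-\eta^{k-1})/\tau$. We compare $\eta^k$ with $\eta^{k-1}$, sum over $k$, and use \eqref{eq:coercive} and Young's inequality. This gives
\[
\sum_k\tau\|v^k\|_{H^3}^2\le C(M,h),\qquad\text{hence}\qquad\|\eta^k-\eta_*\|_{H^3}^2\le C(M,h)\,k\tau .
\]
We fix $t_1$ so that $C(M,h)t_1<r_0^2$. Then the norm constraint in $\mathcal B$ is never active.

\emph{Step 2: The multiplier.} Put
\begin{gather*}
S^k:=\frac\rho{2h}v^k+DE(\eta^k)+G(\eta^{k-1})v^k-\ell^k,\\
\Lambda(\phi):=\pair{S^k}\phi+j^k(v^k+\phi)-j^k(v^k).
\end{gather*}
By Lemma \ref{lem:geo}(c), minimality and the convexity of $j^k$, we have $\Lambda(\phi)\ge0$ whenever $n_{\eta^k}\cdot[\phi]>0$ on $C_{\eta^k}$. So the open convex set
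\[
\big\{(a,w)\in\R\times C(C_{\eta^k}):\ a>\Lambda(\phi)\text{ and }w<n_{\eta^k}\cdot[\phi]\text{ for some }\phi\in H^3\big\}
\]
does not contain the origin. Separation yields a number $\alpha\ge0$ and a measure $\pi^k\ge0$ on $C_{\eta^k}$, not both zero, with
\[
\alpha\Lambda(\phi)\ge\int n_{\eta^k}\cdot[\phi]\,d\pi^k\qquad\text{for all }\phi\in H^3 .
\]

Take a smooth field $N$ with $|N-n_{\eta^k}|\le\frac12$ on $\partial Q$. By compactness of $\cE_{2M}$, it can be chosen from a fixed finite family. By Lemma \ref{lem:geo}(b), $n_{\eta^k}\cdot[N]\ge\frac12$ on $C_{\eta^k}$. The choice $\phi=N$ shows that $\alpha>0$, say $\alpha=1$, and that
\[
\pi^k(Z)\le C\big(\|S^k\|_{(H^3)^*}+\kappa(k\tau)(Z)\big).
\]
The functional $\pair{\beta^k}\phi:=\int n_{\eta^k}\cdot[\phi]\,d\pi^k-\pair{S^k}\phi$ then lies in $\partial j^k(v^k)$.

\emph{Step 3: The limit $\tau\to0$.} Let $\eta^\tau$ be the piecewise affine interpolant of the $\eta^k$. On $((k-1)\tau,k\tau]$ let $\underline\eta^\tau=\eta^{k-1}$, and let $v^\tau,S^\tau,\pi^\tau,\beta^\tau,j^\tau$ take their values with index $k$. Along a subsequence, $\eta^\tau$, $\pi^\tau$ and $\beta^\tau$ converge weakly or weakly* in the spaces of the statement. All interpolants of the $\eta^k$ converge in $W^{2,q}$, uniformly in time. By Lemma \ref{lem:geo}(a), $\eta(t)\in\cE_{2M}$ for all $t$, and $\supp\pi(t)\subset C_{\eta(t)}$ for almost all $t$.

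By the definition of $\beta^k$, the term $G(\underline\eta^\tau)v^\tau$ is bounded in $L^2(0,t_1;(W^{2,q})^*)$. So \eqref{eq:stronghyp} holds, and $\eta^\tau\to\eta$ in $C([0,t_1];H^3)$. Hence $G(\underline\eta^\tau)\to G(\eta)$ in operator norm, uniformly in time, and \eqref{eq:window} follows. Since $|j^\tau(\phi)-j_{\eta,\kappa}(\phi)|\le o(1)\|\phi\|_\infty$ uniformly in time, the inequality in \eqref{eq:reaction} also passes to the limit.

Finally, Lemma \ref{lem:geo}(d) gives $n_{\eta^k}\cdot[v^k]\le o(1)|[v^k]|$ on $C_{\eta^k}$, uniformly in $k$. Therefore
\[
\int_0^{t_1}j^\tau(v^\tau)+\pair{S^\tau}{v^\tau}\,dt\le o(1).
\]
Let $S$ be the weak limit of $S^\tau$. Weak lower semicontinuity gives $\int_0^{t_1}j_{\eta,\kappa}(v)+\pair Sv\,dt\le0$. By \eqref{eq:window} and \eqref{eq:nowork} we have $\pair Sv=-\pair\beta v$. Since $\pair\beta v\le j_{\eta,\kappa}(v)$, equality holds at almost every time.
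\end{proof}

\subsection{Convergence to the full problem}

We first provide a past for the velocity. By the trace theorem for the triple $H^3\subset L^2\subset(H^3)^*$, there is
\[
v^-\in L^2(-\infty,0;H^3)\cap H^1(-\infty,0;(H^3)^*)
\]
with $v^-(0)=b$ and $v^-=0$ for $t\le-1$. It is continuous with values in $L^2$.

Let $0<h\le1$. For $t<0$ we set $v_h=v^-$ and let all contact forces vanish. For $t>0$ we seek $\eta_h(t)\in\cE$ with $\eta_h(0)=\eta_0$ and $v_h=\partial_t\eta_h$ such that, in the notation \eqref{eq:delay},
\begin{equation}\label{eq:delayed}
\rho D_hv_h+DE(\eta_h)+G(\eta_h)v_h=f+\sigma_h .
\end{equation}
Here $\sigma_h$ is to come from a reaction $(\pi_h,\beta_h)$ for $(\eta_h,v_h,\kappa_h)$, where
\[
\kappa_h:=\mu(|[\bar v_h]|)\,\bar\pi_h .
\]
On each interval $[lh,(l+1)h]$ the functions $\bar v_h$ and $\kappa_h$ are determined by the past. They are continuous in $H^3$ and in total variation, respectively. So Proposition \ref{prop:window} applies with $\ell=f+\frac\rho{2h}\bar v_h$, and it can be repeated as long as $\eta_h$ stays in a fixed set $\cE_M$.

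To verify this, write $D_h\phi=\partial_t(m_h*\phi)$. The probability density $m_h$ equals $\frac1{2h}$ on $(0,h)$ and decreases linearly to zero on $(h,3h)$. Young's inequality gives $\pair{D_hv_h}{v_h}\ge\frac12D_h\|v_h\|^2$. Testing \eqref{eq:delayed} with $v_h$ and using \eqref{eq:nowork}, we obtain
\[
E(\eta_h(t))+\frac\rho2\big(m_h*\|v_h\|^2\big)(t)+\int_0^t2R(\eta_h,v_h)\,dt'\le C+\int_0^t\pair f{v_h}\,dt' .
\]
Since $\int_0^t\|v_h\|^2\le2(t+1)\sup_{[0,t]}m_h*\|v_h\|^2$, the left side is bounded for $t\le T$ by a constant $C_T$ independent of $h$.

Next let $L=\nabla v_h(\nabla\eta_h)^{-1}$. On each component of $Q$, let $L_0(t)$ be the skew part of the mean of $L$. By (R) and Poincar\'e's inequality, $\|L-L_0\|_{H^2}\le C\sqrt R$, where $R=R(\eta_h,v_h)$ and $C$ does not depend on $\eta_h$. Now $\partial_t\nabla\eta_h=L\nabla\eta_h$, and the skew matrix $L_0$ changes neither the $H^2$ norm nor the determinant. Thus
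\[
\frac d{dt}\|\nabla\eta_h\|_{H^2}\le C\sqrt R\,\|\nabla\eta_h\|_{H^2},\qquad|\partial_t\log\det\nabla\eta_h|\le C\sqrt R .
\]
Consequently \eqref{eq:delayed} has a solution on $[0,\infty)$. For $0\le t\le T$ it satisfies, uniformly in $h$,
\begin{equation}\label{eq:apriori}
\eta_h(t)\in\cE_{M(T)},\qquad\|(m_h*v_h)(t)\|\le C_T,\qquad\int_{-\infty}^T\|v_h\|_{H^3}^2\,dt\le C_T .
\end{equation}

Along a sequence $h\to0$ we therefore have $v_h\rightharpoonup v$ in $L^2_{loc}(\R;H^3)$, and $\eta_h\to\eta$ in $W^{2,q}$ locally uniformly in time. Here $\eta(t)\in\cE_{M(T)}$ for $t\le T$, and $v=\partial_t\eta$ for $t>0$. The normals $n_h:=n_{\eta_h}$ converge locally uniformly to $n_\eta$.

\subsubsection*{Parabolic norms}
Let $\tpair\cdot\cdot=\int_\R\pair\cdot\cdot\,dt$, let $\|\cdot\|_2$ be the norm of $L^2(\R\times Q)$, and let $\hat\phi$ be the unitary Fourier transform in time. Put $\omega_h(s)=\min\{|s|,1/h\}$ and $\omega_0(s)=|s|$, and define
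\[
\|\phi\|_{(h)}^2:=\int_\R\|\hat\phi(s)\|_{H^3}^2+\omega_h(s)\|\hat\phi(s)\|^2\,ds .
\]
Let $X$ be the space of functions with compact support in time and $\|\phi\|_{(0)}<\infty$. Smooth functions are dense in $X$. Since $\omega_h(s)^{1/2}\le\omega_h(s-s')^{1/2}+|s'|^{1/2}$, multiplication by a function in $C_c^\infty(\R\times\overline Q)$ is bounded in $\|\cdot\|_{(h)}$, uniformly in $h$.

We call $(\psi_h)$ a \emph{null sequence} if the supports lie in a fixed bounded time interval, $\|\psi_h\|_{(h)}$ is bounded, and $\|\psi_h\|_2\to0$. A null sequence tends weakly to zero in $L^2(\R;H^3)$.

In the next lemma, part (b) adapts the interpolation of dual estimates used in \cite{Jar,EJK}. Part (d) adapts a standard argument with positive Bessel kernels \cite{AH}. We write $H^{-3}=(H_0^3)^*$.

\begin{lemma}[Properties of the norms]\label{lem:norms}
The following statements hold with constants independent of $h$.
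\begin{enumerate}
\item[(a)] We have $|\tpair{D_h\phi}\psi|\le\|\phi\|_{(h)}\|\psi\|_{(h)}$ and $\tpair{D_h\phi}\phi\ge0$. If $\phi\in X$ and $(\psi_h)$ is a null sequence, then $\tpair{D_h\phi}{\psi_h}\to0$.
\item[(b)] We have $\|\phi\|_{(h)}\le C\|\phi\|_{L^2(\R;H^3)}+C\|D_h\phi\|_{L^2(\R;H^{-3})}$.
\item[(c)] Let $\phi_h\rightharpoonup\phi$ in $L^2(\R;H^3)$, with supports in a fixed bounded interval and $\|\phi_h\|_{(h)}\le C$. Then $\phi\in X$, and $(\phi_h-\phi)$ is a null sequence.
\item[(d)] For every $\psi\in L^2(\R;H^3)$ there is a scalar function $\Psi\ge|\psi|$ with
\[
\|\Psi\|_{(h)}\le C\|\psi\|_{(h)},\qquad\|\Psi\|_2\le C\|\psi\|_2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The symbol of $D_h$ is $d_h(s)=\frac1{2h}\Phi(hs)$, where $\Phi(a)=1-e^{-2ia}\frac{\sin a}a$. The function $\Phi$ has non-negative real part and satisfies $|\Phi(a)|\le2\min\{|a|,1\}$. Its only real zero is a simple one at $a=0$, and it tends to $1$ at infinity. Hence $c\,\omega_h\le|d_h|\le\omega_h$.

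(a) The first two claims follow from these facts. For the third, note that for every $S>0$
\[
|\tpair{D_h\phi}{\psi_h}|\le S\|\phi\|_2\|\psi_h\|_2+\Big(\int_{|s|>S}|s|\,\|\hat\phi\|^2\,ds\Big)^{1/2}\|\psi_h\|_{(h)} .
\]

(b) A bounded Lipschitz domain has an extension operator that is bounded from $H^k(Q)$ to $H^k(\R^d)$ for all $k\in\mathbb Z$ simultaneously \cite{Ry}. Hence $\|w\|^2\le C\|w\|_{H^{-3}}\|w\|_{H^3}$ for $w\in H^3$. Apply this to $\hat\phi(s)$, multiply by $|d_h(s)|$ and integrate.

(c) For each $s$ we have $\hat\phi_h(s)\rightharpoonup\hat\phi(s)$ in $H^3$, with a uniform bound. The convergence is therefore strong in $L^2(Q)$. Moreover $\int_{|s|>S}\|\hat\phi_h\|^2\,ds\le C/\min\{S,1/h\}$. So $\|\phi_h-\phi\|_2\to0$, and $\phi\in X$ by Fatou's lemma.

(d) We may assume that $\psi\ne0$ is scalar, and we extend it in space as in (b). Consider the symbol
\[
a_h(s,\xi):=|\xi|^2+\int_0^\infty\frac{1-\cos(sr)}{(h+r)^{4/3}}\,dr .
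\]
For $h=1$ the integral is positive for $s\neq0$, is asymptotic to $c|s|^{1/3}$ at zero, and tends to $3$ at infinity. By scaling it is comparable to $\omega_h(s)^{1/3}$ for every $h$.

For $u>0$, the function $e^{-ua_h}$ is the characteristic function of a probability measure, namely a compound Poisson law in time times a Gaussian in space. So for $\lambda\ge1$ the multiplier
\[
B:=(\lambda+a_h)^{-3/2}=\frac1{\Gamma(3/2)}\int_0^\infty u^{1/2}e^{-u\lambda}e^{-ua_h}\,du
\]
preserves positivity. Put $\Psi:=B|B^{-1}\psi|$. Then $\Psi\ge|\psi|$, and $B^{-1}\Psi$ and $B^{-1}\psi$ have the same $L^2$ norm. Since $(\lambda+a_h)^3$ is comparable to $\lambda^3+|\xi|^6+\omega_h$, this means
\[
\|\Psi\|_{(h)}^2+\lambda^3\|\Psi\|_2^2\le C\big(\|\psi\|_{(h)}^2+\lambda^3\|\psi\|_2^2\big).
\]
Choose $\lambda^3=\|\psi\|_{(h)}^2/\|\psi\|_2^2$.
\end{proof}

On the whole time axis, \eqref{eq:delayed} takes the form
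\begin{equation}\label{eq:line}
\rho D_hv_h=g_h+\sigma_h,\qquad
g_h:=\begin{cases}f-DE(\eta_h)-G(\eta_h)v_h,&t>0,\\ \rho\,m_h*\partial_tv^-,&t<0,\end{cases}
\end{equation}
and $g_h$ is bounded in $L^2_{loc}(\R;(H^3)^*)$. For a smooth function $\zeta$ we have
\begin{equation}\label{eq:leibniz}
D_h(\zeta v_h)-\zeta D_hv_h=\fint_h^{3h}\frac{\zeta(t)-\zeta(t-r)}{2h}\,v_h(t-r)\,dr .
\end{equation}

The force $\sigma_h$ vanishes on $H^3_0$. So Lemma \ref{lem:norms}(b) bounds $\|\chi v_h\|_{(h)}$ for each $\chi\in C_c^\infty(\R)$. By part (c) and the translation invariance of the norms,
\begin{equation}\label{eq:null}
\chi v\in X,\qquad\chi(v_h-v)\ \text{ and }\ \chi(\bar v_h-v)\ \text{ are null sequences}.
\end{equation}
By interpolation, $v_h\to v$ in $L^2_{loc}(\R;H^2)$. Moreover, part (a) and \eqref{eq:line} give
\begin{equation}\label{eq:sigmabound}
|\tpair{\sigma_h}\phi|\le C_I\|\phi\|_{(h)}\qquad\text{if $\phi$ is supported in a bounded interval $I$.}
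\end{equation}

\subsubsection*{Bounds on the pressure}
From now on we regard $\pi_h$ and $\bar\pi_h$ as measures on $\R\times Z$. Define a measure $p_h$ on $\R\times\partial Q$ by
\[
\int\psi\,dp_h:=\int\big(\psi(t,x)+\psi(t,x')\big)\,d\pi_h,
\]
and define $\bar p_h$ from $\bar\pi_h$ in the same way. By Lemma \ref{lem:geo}(b), $\int n_h\cdot[\phi]\,d\pi_h=\int n_h\cdot\phi\,dp_h$.

Fix a bounded interval $I$. Let $\chi\in C_c^\infty(\R;[0,1])$ be equal to $1$ on $I$ and non-increasing on $[0,\infty)$. Given $\eps\in(0,1)$, choose a smooth field $N$ on $\R\times\overline Q$ such that $|N-n_\eta|\le\eps/2$ on $\partial Q$ for all $t\ge0$ in $\supp\chi$. Then $|N-n_h|\le\eps$ there for small $h$.

The measure $\bar\pi_h(t)$ lives on pairs that were in contact at most $3h$ earlier. For small $h$ these satisfy $|n_h(t,x)+n_h(t,x')|\le\eps$, by equicontinuity. For a scalar function $\psi$ it follows that
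\[
|P_{\eta_h}[\psi N]|\le2\eps\big(|\psi(t,x)|+|\psi(t,x')|\big)
\]
on these pairs. With $C_\mu=1+2\sup\mu$, we deduce from \eqref{eq:reaction} that
\begin{equation}\label{eq:normaltest}
\Big|\tpair{\sigma_h}{\chi\psi N}-\int\chi\psi\,dp_h\Big|\le C_\mu\,\eps\int\chi|\psi|\,d(p_h+\bar p_h).
\end{equation}

Let $K_h$ be the supremum of $\int\chi|\psi|\,dp_h$ over $\|\psi\|_{(h)}\le1$. It is finite, because the mass of $\pi_h(t)$ is locally square integrable in $t$. Since $\chi$ is non-increasing and the norm is translation invariant, also $\int\chi|\psi|\,d\bar p_h\le K_h\|\psi\|_{(h)}$. We apply \eqref{eq:normaltest} and \eqref{eq:sigmabound} to the majorant $\Psi$ of Lemma \ref{lem:norms}(d) and obtain
\[
K_h\le C(\chi,N)+C\,C_\mu\,\eps\,K_h .
\]
For a small fixed $\eps$ the last term is absorbed. Thus, for small $h$,
\begin{equation}\label{eq:pbound}
\int_{I\times\partial Q}|\psi|\,d(p_h+\bar p_h)\le C_I\|\psi\|_{(h)} .
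\end{equation}

In particular the masses of $\pi_h$ are locally bounded. Along a subsequence, $\pi_h$ and $\bar\pi_h$ converge weakly* to the same measure $\pi$. By Lemma \ref{lem:geo}(a) it is concentrated on $\{t\ge0,\ z\in C_{\eta(t)}\}$. The associated measure $p$ satisfies
\begin{equation}\label{eq:trace}
\int|\psi|\,dp\le C_I\|\psi\|_{(0)}\qquad\text{for smooth $\psi$ supported in $I$.}
\end{equation}
Point evaluation is unbounded on $H^{1/2}(\R)$, so \eqref{eq:trace} implies $\pi(\{t\}\times Z)=0$ for all $t$.

By \eqref{eq:trace} and density, every $\phi\in X$ has a trace in $L^1(p)$. For $\phi\in H^1(\R;H^3)\cap X$ it agrees with the pointwise values. By \eqref{eq:pbound} and density,
\begin{equation}\label{eq:normallimit}
\int n_h\cdot[\phi]\,d\pi_h\to\int n_\eta\cdot[\phi]\,d\pi\qquad\text{for all }\phi\in X .
\end{equation}

The difference quotients of $\eta$ are the time averages $\delta^{-1}\int_0^\delta v(t+r)\,dr$. After multiplication by a cutoff, they converge to $v$ in $\|\cdot\|_{(0)}$ as $\delta\to0$. Hence they converge in $L^1_{loc}(p)$, and $[v]$ is the slip velocity of Definition \ref{def:weak}. Lemma \ref{lem:geo}(d), used for both signs of $\delta$, gives
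\begin{equation}\label{eq:nowork2}
n_\eta\cdot[v]=0\qquad\pi\text{-almost everywhere}.
\end{equation}
This proves (ii) and (iii).

Next we check \eqref{eq:stronghyp} for $\tilde\eta_h=\eta_h$ by testing \eqref{eq:delayed} with $e_h=\eta_h-\eta$. The terms with $f$, $DE$ and $\sigma_h$ tend to zero, because $e_h\to0$ uniformly in $W^{2,q}$ and the masses of $\pi_h,\bar\pi_h$ are bounded. The inertial term is $\rho$ times
\[
\int_0^t\pair{D_hv_h}{e_h}\,dt'=\pair{(m_h*v_h)(t)}{e_h(t)}-\int_0^t\pair{m_h*v_h}{v_h-v}\,dt'.
\]
This tends to zero uniformly by \eqref{eq:apriori} and \eqref{eq:null}. Lemma \ref{lem:strong} now gives
\begin{equation}\label{eq:etastrong}
\eta_h\to\eta\quad\text{in }C([0,T];H^3)\quad\text{for all }T .
\end{equation}

\subsubsection*{Compactness of the pressure}
We come to the central step.

\begin{proposition}[Compactness of the pressure]\label{prop:compact}
Every null sequence $(\psi_h)$ satisfies
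\[
\int|\psi_h|\,d(p_h+\bar p_h)\to0 .
\]
\end{proposition}

\begin{proof}
Let $I,\chi,\eps,N$ be as in \eqref{eq:normaltest}. The constants $c,C$ below do not depend on $\eps$ or $N$. The terms $o(1)$ tend to zero as $h\to0$ for fixed $N$.

\emph{Step 1: A scalar equation for the normal velocity.} Let $A(t):=A(\eta(\max\{t,0\}))$. By \eqref{eq:etastrong} and the strong convergence of $v_h$ in $L^2_{loc}(\R;H^1)$, equation \eqref{eq:line} can be written as
\[
\rho D_hv_h+Av_h=\sigma_h+g_h',
\]
where $g_h'$ converges strongly in $L^2_{loc}(\R;(H^3)^*)$.

Let $\zeta$ be a component of $\chi N$. By the product rule, the operator $K\psi:=T_\eta(\zeta\psi)-\zeta T_\eta\psi$ is bounded from $H^2$ to $L^2$. It is therefore compact on $H^3$. By \eqref{eq:A},
\[
A\zeta-\zeta A=\nu(T_\eta^*K-K^*T_\eta)
\]
is a compact operator $H^3\to(H^3)^*$. It is norm-continuous and compactly supported in $t$. So for each $\delta>0$ we have, uniformly in $t$,
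\[
\|(A\zeta-\zeta A)\psi\|_{(H^3)^*}\le\delta\|\psi\|_{H^3}+C(\delta,\zeta)\|\psi\| .
\]
Hence $(A\zeta-\zeta A)v_h$ converges strongly in $L^2(\R;(H^3)^*)$. The commutator \eqref{eq:leibniz} converges strongly as well.

The operator $A$ is the same on all components. So the scalar function $y_h:=\chi N\cdot v_h$ satisfies
\begin{equation}\label{eq:scalar}
\tpair{\rho D_hy_h+Ay_h}\psi=\tpair{\sigma_h}{\chi\psi N}+\tpair{g_h''}\psi\qquad\text{for all }\psi\in L^2(\R;H^3),
\end{equation}
where $g_h''\to g''$ strongly in $L^2(\R;(H^3)^*)$.

Put $y:=\chi N\cdot v$ and $w_h:=y_h-y$. Then $(w_h)$ is a null sequence. Let
\[
\Delta:=\limsup_{h\to0}\|w_h\|_{L^2(\R;H^3)} .
\]
For test functions with values in $H^3_0$, the contact term in \eqref{eq:scalar} vanishes. Thus $\rho\partial_ty+Ay=g''$ in $L^2(\R;H^{-3})$. In that space we then have $D_hy=m_h*\partial_ty\to\partial_ty$, and so $\rho D_hw_h+Aw_h\to0$. Lemma \ref{lem:norms}(b) gives
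\begin{equation}\label{eq:wbound}
\limsup_{h\to0}\|w_h\|_{(h)}\le C\Delta .
\end{equation}

Now insert a scalar null sequence $(\psi_h)$ in \eqref{eq:scalar}. The contributions of $Ay$ and $g_h''$ vanish in the limit by weak convergence. That of $D_hy$ vanishes by Lemma \ref{lem:norms}(a). With \eqref{eq:normaltest} we find
\begin{equation}\label{eq:key}
\Big|\int\chi\psi_h\,dp_h-\tpair{\rho D_hw_h+Aw_h}{\psi_h}\Big|\le C_\mu\,\eps\int\chi|\psi_h|\,d(p_h+\bar p_h)+o(1).
\end{equation}

\emph{Step 2: The defect $\Delta$ is small.} Take $\psi_h=w_h$ in \eqref{eq:key}. On $\partial Q$ we have $|w_h|\le2\chi|v_h-v|$. By \eqref{eq:null} and \eqref{eq:pbound}, the right side of \eqref{eq:key} is thus at most $C\eps+o(1)$. For the same reason, replacing $N$ by $n_h$ costs at most $C\eps$, so that
\[
\int\chi w_h\,dp_h\le\int\chi^2n_h\cdot[v_h]\,d\pi_h-\int\chi^2n_h\cdot[v]\,d\pi_h+C\eps .
\]
The first integral on the right is zero by \eqref{eq:nowork}. The second tends to zero by \eqref{eq:normallimit} and \eqref{eq:nowork2}. Since $\tpair{D_hw_h}{w_h}\ge0$, the coercivity \eqref{eq:coercive} yields $c\Delta^2\le C\eps$.

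\emph{Step 3: Conclusion.} Let $(\psi_h)$ be any scalar null sequence supported in $I$. By \eqref{eq:key}, \eqref{eq:wbound}, \eqref{eq:pbound} and Lemma \ref{lem:norms}(a),
\[
\limsup_{h\to0}\Big|\int\psi_h\,dp_h\Big|\le C(\sqrt\eps+\eps)\sup_h\|\psi_h\|_{(h)} .
\]
Since $\eps$ and $I$ were arbitrary, $\int\psi_h\,dp_h\to0$ for every scalar null sequence.

Finally, let $(\psi_h)$ be an arbitrary null sequence. By Lemma \ref{lem:norms}(d) and a cutoff in time, there is a null sequence $\Psi_h\ge|\psi_h|$. Then
\[
\int|\psi_h|\,d(p_h+\bar p_h)\le\int\Big(\Psi_h(t,x)+\fint_h^{3h}\Psi_h(t+r,x)\,dr\Big)\,dp_h .
\]
The integrand on the right is again a null sequence, so the integral tends to zero.
\end{proof}

\subsubsection*{The friction law}
For $\phi\in X$ put
\[
J_h(\phi):=\int\mu(|[\bar v_h]|)\,|P_{\eta_h}[\phi]|\,d\bar\pi_h,\qquad J(\phi):=\int\mu(|[v]|)\,|P_\eta[\phi]|\,d\pi .
\]
We claim that $J_h(\phi)\to J(\phi)$. By \eqref{eq:pbound} and \eqref{eq:trace}, it suffices to consider smooth $\phi$. By (F), for each $\delta>0$ we have $|\mu(a)-\mu(a')|\le\delta+C_\delta|a-a'|$. So \eqref{eq:null} and Proposition \ref{prop:compact} allow us to replace $\bar v_h$ by $v$ in $J_h$. Next, \eqref{eq:pbound} and \eqref{eq:trace} allow us to replace $v$ by a smooth function in both $J_h$ and $J$, with an arbitrarily small error. The claim then follows from the weak* convergence of $\bar\pi_h$.

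By \eqref{eq:etastrong}, $g_h\rightharpoonup g$ in $L^2_{loc}(\R;(H^3)^*)$, where $g=f-DE(\eta)-G(\eta)v$ for $t>0$. So for smooth test functions all terms of \eqref{eq:line} other than $\beta_h$ converge. Since $|\tpair{\beta_h}\phi|\le J_h(\phi)$, it follows that $\tpair{\beta_h}\phi$ converges for every $\phi\in X$. The limit is a linear functional bounded by $J$. By the Hahn--Banach theorem in $L^1(\pi;\R^d)$, there is a field $\theta$ with $|\theta|\le1$ and $\theta\cdot n_\eta=0$ such that
\[
\tpair{\beta_h}\phi\to\int\mu(|[v]|)\,\theta\cdot[\phi]\,d\pi\qquad\text{for all }\phi\in X .
\]
We obtain, on the whole time axis,
\begin{equation}\label{eq:limit}
\rho\,\partial_tv=g+\sigma,\qquad\tpair\sigma\phi:=\int\big(n_\eta-\mu(|[v]|)\theta\big)\cdot[\phi]\,d\pi .
\end{equation}
This proves (v).

Now let $0\le\chi\in C_c^\infty(\R)$. By \eqref{eq:reaction}, $\tpair{\beta_h}{\chi v_h}=J_h(\chi v_h)$, with $J_h$ given by the same formula. Therefore, by Proposition \ref{prop:compact},
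\[
\big|\tpair{\beta_h}{\chi v}-J_h(\chi v)\big|\le2\sup\mu\int\chi|v_h-v|\,d\bar p_h\to0 .
\]
Together with \eqref{eq:nowork2}, this gives
\[
\int\chi\,\mu(|[v]|)\,\big(|[v]|-\theta\cdot[v]\big)\,d\pi=0 .
\]
The integrand is non-negative. So $\theta\cdot[v]=|[v]|$ at $\pi$-almost every point where $\mu(|[v]|)>0$. Where $\mu(|[v]|)=0$ and $[v]\neq0$, we redefine $\theta:=[v]/|[v]|$, which does not affect \eqref{eq:limit}. This proves (iv).

\subsubsection*{Continuity of the velocity and the energy equality}
Let a superscript $\delta$ denote mollification in time, and put $w=v^\delta-v^{\delta'}$. Fix $T>0$ and a cutoff $\chi$ equal to $1$ on $[-2,T]$. We have $|\tpair\sigma\phi|\le C\int|\phi|\,dp$. Applying \eqref{eq:trace} to translates of $\chi w$, we get for small $\delta,\delta'$
\[
\int_{-\infty}^T|\pair{\sigma^\delta}w|+|\pair{\sigma^{\delta'}}w|\,dt\le C\|\chi w\|_{(0)} .
\]
Testing the difference of the two mollified equations \eqref{eq:limit} with $w$ therefore gives
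\[
\sup_{t\le T}\|w(t)\|^2\le C\|\chi w\|_{(0)} .
\]
By \eqref{eq:null}, the right side tends to zero as $\delta,\delta'\to0$. Hence $v\in C(\R;L^2)$, and $v(0)=v^-(0)=b$. This completes (i).

Finally, by density we may test \eqref{eq:limit} with $\chi v\in X$ for any $\chi\in C_c^\infty(0,\infty)$. The inertial term is read as a duality between $H^{-1/2}(\R;L^2)$ and $H^{1/2}(\R;L^2)$, and it equals $-\frac\rho2\int\chi'\|v\|^2\,dt$. By \eqref{eq:nowork2} and (iv), the contact term equals $-\int\chi\,\mu(|[v]|)\,|[v]|\,d\pi$. Also $\pair{DE(\eta)}v=\frac d{dt}E(\eta)$. So the two sides of \eqref{eq:energy} have the same distributional derivative. Both are continuous in $t$, and they agree at $t=0$. This proves \eqref{eq:energy} and Theorem \ref{thm:main}. \qed

\end{document}
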